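\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{standard}[theorem]{Standard theorem}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\JJ}{\mathscr J}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dd}{\,d}
\title[Chen's conjecture in cohomogeneity one]{Chen's Conjecture in Cohomogeneity One and Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
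\begin{abstract}
We prove that a biharmonic submanifold of local cohomogeneity at most one is minimal whenever the ambient manifold is complete, real analytic and of bounded nonpositive curvature. Dimension, codimension and symmetry algebra are arbitrary, and the submanifold need not be complete. This settles the cohomogeneity-one case of Chen's conjecture and of its analogue in every symmetric space of noncompact type. More generally, if the ambient sectional curvature is bounded and at most $c$, solutions of the mean-curvature spectral equation with parameter $\sigma$ satisfy the sharp bound $|H|^2\le\max\{0,c-\sigma/n\}$. In space forms the same bound holds without symmetry for a class that contains all hypersurface solutions and all solutions with parallel normalized mean curvature vector. Both results follow from one endpoint theorem. Its main step shows that, where a single direction collapses, the mean curvature would have to grow at two incompatible rates. The unrestricted conjecture in higher codimension is not proved.
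\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}
Let $X:M^n\to N$ be a smooth immersion into a finite-dimensional Riemannian manifold, and give $M$ the induced metric. We write $H$ for the mean curvature vector and put
\[
 W=nH,\qquad f=|W|,\qquad \Delta=\operatorname{div}\nabla .
\]
The ambient curvature tensor is $\bar R(U,V)=[\bar\nabla_U,\bar\nabla_V]-\bar\nabla_{[U,V]}$. With $\Delta^X$ the rough Laplacian of $X^*TN$ and $e_a$ an orthonormal tangent frame, we consider
\begin{equation}\label{eq:main}
 \JJ_XW:=\Delta^XW-\sum_{a=1}^n\bar R(e_a,W)e_a=\sigma W,\qquad\sigma\in\R .
\end{equation}
The immersion is biharmonic when this holds with $\sigma=0$. Throughout, $c$ is an upper bound for the sectional curvature of $N$, and
\[
 \Lambda=nc-\sigma,\qquad \Lambda_+=\max\{0,\Lambda\}.
\]

Chen conjectured that every biharmonic submanifold of Euclidean space is minimal \cite{Chen}. The hypersurface case is now known \cite{Wang,FHY1}, so the remaining question concerns higher codimension. There, the standard way to construct solutions of a geometric equation is to impose a symmetry group whose orbits have codimension one in the submanifold \cite{HL}. We show that no such construction gives a counterexample.

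\subsection{Submanifolds of cohomogeneity one}
\begin{definition}\label{def:cohom}
The immersion has \emph{local cohomogeneity at most one} if every point $z$ of a dense subset of $M$ has a neighborhood $O$, embedded by $X$, with the following property. There is a Lie algebra of Killing fields, defined on a connected open set containing $X(O)$ and tangent to $X(O)$, whose values at $X(z)$ span a space of dimension at least $n-1$.
\end{definition}
The corresponding group may be noncompact, nonclosed or nonunimodular, and its action need not be polar.

\begin{theorem}[Rigidity in cohomogeneity one]\label{thm:A}
Let $N$ be a complete real-analytic Riemannian manifold whose sectional curvature is bounded below and is at most $c$. If $X:M^n\to N$ has local cohomogeneity at most one and satisfies \eqref{eq:main}, then
\begin{equation}\label{eq:bound}
 |H|^2\le\Lambda_+/n\qquad\text{on }M.
\end{equation}
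In particular, $X$ is minimal if $\sigma\ge nc$.
\end{theorem}

\begin{corollary}\label{cor:chen}
In every dimension and codimension, a biharmonic submanifold of local cohomogeneity at most one is minimal if the ambient space is a homogeneous manifold of nonpositive curvature. This includes Euclidean space, hyperbolic space and all symmetric spaces of noncompact type. In a unit sphere, such a submanifold satisfies $|H|\le1$.
\end{corollary}
\begin{proof}
Homogeneous manifolds are complete, analytic and of bounded curvature. Apply Theorem~\ref{thm:A} with $\sigma=0$ and $c=0$ or $c=1$.
\end{proof}

\subsection{Parallel level sets in space forms}
In constant curvature the symmetry can be replaced by a condition on the level sets of $f$.
\begin{definition}\label{def:parallel}
The immersion has \emph{parallel level sets} if the following holds wherever $f\ne0$ and $df\ne0$. Along each level set of $f$, regarded as a submanifold of $N$, the normal fields $W$ and $\nabla f$ are parallel for the normal connection.
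\end{definition}
Nothing is required of the direction of $H$ along the gradient lines of $f$.

\begin{theorem}[Rigidity for parallel level sets]\label{thm:B}
If $N$ has constant curvature $c$, every solution of \eqref{eq:main} with parallel level sets satisfies \eqref{eq:bound}.
\end{theorem}
Proposition~\ref{prop:pnmc} shows that the hypothesis is automatic for hypersurface solutions, and for solutions with parallel normalized mean curvature vector. The bound \eqref{eq:bound} is sharp in both theorems, for all $n,c,\sigma$. Indeed, an umbilical hypersurface of a space form with principal curvature $\lambda$ is homogeneous and solves \eqref{eq:main} with $\sigma=n(c-\lambda^2)$; see \cite{Wang}.

\subsection{Previous work and comparison}
Wang \cite{Wang} proves minimality of hypersurface solutions in space forms for $\sigma\ge nc$, also for nonlinear versions of \eqref{eq:main}. Fu--Hong--Yang \cite{FHY1} prove biharmonic minimality of hypersurfaces for $c\le0$, and credit Abraham with a proof in the Euclidean case. These authors reduce the problem to an ordinary differential system, which has an antecedent in \cite{KU}, and continue the system analytically instead of the immersion. We take this strategy and the positive focal factors from them. Their endpoint arguments rest on the fact that the gradient principal curvature is a function of the mean curvature. That relation is not available here.

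In higher codimension, Fu--Hong--Yang \cite{FHY2} treat biharmonic submanifolds with parallel normalized mean curvature vector, and surfaces with flat normal bundle in four-dimensional space forms, both for $c\le0$. Theorem~\ref{thm:B} contains the first of these results. Maeta treats Wintgen ideal submanifolds \cite{MaetaW} and pseudo-umbilical four-manifolds of codimension two \cite{MaetaP}.

The closest predecessors of Theorem~\ref{thm:A} are the theorem of Montaldo--Oniciuc--Ratto on cohomogeneity-one Euclidean hypersurfaces \cite{MOR} and that of Maeta on simple rotational surfaces in $\R^4$ \cite{MaetaR}. Both are cases of Corollary~\ref{cor:chen}. The theorem of Akutagawa--Maeta \cite{AM} allows any codimension but requires a proper immersion. It does not apply to an equivariant germ, whose continuation may end at a singular orbit with unbounded mean curvature. Excluding such ends is the main task below.

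\subsection{Notation and the proof chain}
We put $d=n-1$. The variable $t$ is arclength on a gradient line $\gamma$ of $f$, and a prime is the ordinary or covariant $t$-derivative. The function $v$ is the volume density of the level sets along $\gamma$, and $T=v'/v$. A subscript $x$ denotes differentiation in the terminal variable of Section~\ref{sec:endpoint}. Positive constants $C$ and $\varepsilon$ may change from line to line.

Section~\ref{sec:geometry} derives one differential system for each theorem. Section~\ref{sec:continuation} shows that a violation of \eqref{eq:bound} makes $f$ increase on a maximal forward interval. Section~\ref{sec:endpoint} shows that no such interval exists. Section~\ref{sec:consequences} returns to the immersion.

\section{Geometric equations and reduction}\label{sec:geometry}
\subsection{The scalar inequality}
Since $W$ is normal and is the trace of the second fundamental form,
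\begin{equation}\label{eq:trace}
 \sum_{a=1}^n\ip{\bar\nabla_{e_a}W}{e_a}=-f^2 .
\end{equation}
Where $f>0$, separating the tangential and $W$ components of $\bar\nabla W$ gives $|\bar\nabla W|^2\ge f^4/n+|\nabla f|^2$. Equation \eqref{eq:main} gives $\ip{\Delta^XW}W\ge-\Lambda f^2$. Hence
\begin{equation}\label{eq:sub}
 \Delta f\ge f^3/n-\Lambda f .
\end{equation}

In the rest of this section we work near a point with $f>0$ and $df\ne0$, and put $E=\nabla f/|\nabla f|$. Under Definition~\ref{def:cohom}, the local orbits are the level sets of $f$, and $|\nabla f|$ is constant on them. The same constancy holds under Definition~\ref{def:parallel}. In both cases, therefore, $E=\nabla t$ for a function $t$ of $f$.

Let $F_t$ be the level sets, $\II$ their second fundamental form in $N$, and $\gamma$ an integral curve of $E$. The metric has the form $dt^2+g_t$. With $T=\operatorname{div}E$ we obtain
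\begin{equation}\label{eq:split}
 W=\gamma''+T\gamma'+\operatorname{tr}\II,\qquad
 \Delta^XW=W''+TW'+\Delta^{F_t}W ,
\end{equation}
where $\Delta^{F_t}$ is the rough Laplacian of $TN|_{F_t}$.

\subsection{The orbit system}
Assume the hypotheses of Theorem~\ref{thm:A}. After lifting a small piece of $X$, we may take $N$ simply connected. By Nomizu's theorem \cite{Nomizu}, a Killing field on a connected open subset of a simply connected analytic manifold extends uniquely to a global analytic Killing field. Thus the symmetry algebra $\mathfrak g$ is defined on all of $N$.

Its elements commute with $E$, so the isotropy algebra $\mathfrak k$ of $\gamma(0)$ vanishes along $\gamma$. Choose a basis $K_1,\ldots,K_d$ of a complement of $\mathfrak k$ in $\mathfrak g$, and set
\[
 A_a=\bar\nabla K_a,\qquad g_{ab}=\ip{K_a}{K_b},\qquad v=\sqrt{\det g_{ab}},\qquad\Omega=\{v>0\}\subset N .
\]
Each $A_a$ is skew, and
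\begin{equation}\label{eq:killing}
 \bar\nabla_UK_a=A_aU,\qquad \bar\nabla_UA_a=\bar R(U,K_a).
\end{equation}
On $\Omega$, summing over repeated indices, write
\[
 Q=g^{ab}A_aK_b=Q^\perp+\theta^aK_a,\qquad Q^\perp\perp K_1,\ldots,K_d .
\]

\begin{lemma}[Orbit system]\label{lem:orbit}
Along $\gamma$ one has $T=v'/v$ and
\begin{equation}\label{eq:orbit}
 \begin{aligned}
 \gamma''+T\gamma'&=W-Q^\perp,\\
 W''+TW'&=-g^{ab}A_aA_bW+\theta^aA_aW+\sigma W
   +\bar R(\gamma',W)\gamma'+g^{ab}\bar R(K_a,W)K_b .
 \end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:orbit-id}
 \begin{gathered}
 |\gamma'|^2=1,\qquad \ip W{\gamma'}=\ip W{K_a}=\ip{\gamma'}{K_a}=0,\qquad
 \ip{W'}{\gamma'}+g^{ab}\ip{A_aW}{K_b}=-f^2,\\
 \ip{A_a\gamma'}{K_b}=\ip{A_b\gamma'}{K_a},\qquad \ip Q{K_a}'=0 .
 \end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Invariance of $E$ and $W$ means $\bar\nabla_{K_a}E=A_aE$ and $\bar\nabla_{K_a}W=A_aW$. Thus $\ip{A_aE}{K_b}=\operatorname{Hess}t(K_a,K_b)$. This is symmetric, and its trace is both $T$ and $v'/v$.

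The field $Q=g^{ab}\bar\nabla_{K_b}K_a$ has normal part $Q^\perp=\operatorname{tr}\II$. Its tangential part is the same trace formed with the connection of $F_t$. By \eqref{eq:killing},
\[
 \bar\nabla_{K_a}\bar\nabla_{K_b}W=\bar R(K_a,K_b)W+A_bA_aW .
\]
Consequently $\Delta^{F_t}W=g^{ab}A_aA_bW-\theta^aA_aW$, and \eqref{eq:split} gives \eqref{eq:orbit}.

The first line of \eqref{eq:orbit-id} follows from the definitions and \eqref{eq:trace}. For the last identity, skew-symmetry of the $A_a$ gives
\[
 \ip Q{K_e}=-g^{ab}\ip{\bar\nabla_{K_e}K_a}{K_b}=-g^{ab}\ip{[K_e,K_a]}{K_b}.
\]
Write $[K_e,K_a]=C_{ea}^bK_b$ modulo $\mathfrak k$. Along $\gamma$ the right side is the constant $-C_{ea}^a$.
\end{proof}

\subsection{The focal system}
Now assume the hypotheses of Theorem~\ref{thm:B}. We may take $N$ to be the complete simply connected model.

\begin{lemma}[Focal system]\label{lem:focal}
On a subinterval of $\gamma$ there are positive functions $j_i$ and vector fields $u_i$, $1\le i\le d$, such that, with $n_i=u_i/j_i$ and $v=\prod_ij_i$, one has $T=v'/v$ and
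\begin{equation}\label{eq:focal}
 \begin{gathered}
 j_i'=-\ip{u_i}{\gamma'},\qquad u_i'=cj_i\gamma',\\
 \gamma''+T\gamma'=W-\sum_in_i,\qquad
 W''+TW'=\sum_i\ip{n_i}Wn_i-\Lambda W .
 \end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:focal-id}
 |\gamma'|^2=1,\qquad\ip W{\gamma'}=0,\qquad
 \ip{W'}{\gamma'}-\sum_i\ip{n_i}W=-f^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $S_\nu$ be the shape operator of $F_t\subset N$ in the direction $\nu$. For $\xi$ tangent to $F_t$, the hypothesis says
\[
 \bar\nabla_\xi E=-S_E\xi,\qquad \bar\nabla_\xi W=-S_W\xi .
\]
By the Ricci equation, $S_E$ and $S_W$ commute with every $S_\nu$.

Let $\xi,\eta$ be tangent to the level sets and commute with $E$. Then $\xi'=-S_E\xi$, so $TF_t$ and its orthogonal complement are parallel along $\gamma$. Also
\[
 \bar\nabla_E\bar\nabla_\xi\eta=-\bar\nabla_\xi(S_E\eta)+c\ip\xi\eta E .
\]
Taking the part normal to $F_t$ and using the product rule gives the tensor equation
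\begin{equation}\label{eq:II}
 \II'(\xi,\eta)=\II(S_E\xi,\eta)+c\ip\xi\eta E .
\end{equation}
It follows that $S_E'=S_E^2+c+S_{\gamma''}$ and $S_W'=S_WS_E+S_{W'}$. Both derivatives commute with $S_E$ and $S_W$.

Pass to a subinterval on which the joint eigenspaces of $S_E,S_W$ have constant dimensions and are separated by one fixed linear combination of the two operators. That combination commutes with its derivative, so its eigenspaces are parallel. We obtain a parallel orthonormal frame $e_1,\ldots,e_d$ of $TF_t$ that diagonalizes both operators.

Put $n_i=\II(e_i,e_i)$. Then \eqref{eq:II} reads $n_i'=\ip{n_i}{\gamma'}n_i+c\gamma'$, and $T=-\sum_i\ip{n_i}{\gamma'}$. Define $j_i=\exp(-\int\ip{n_i}{\gamma'}\dd t)$ and $u_i=j_in_i$. This gives $T=v'/v$ and the first line of \eqref{eq:focal}. The part of $\Delta^{F_t}W$ normal to $F_t$ is
\[
 -\sum_i\II(e_i,S_We_i)=-\sum_i\ip{n_i}Wn_i .
\]
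Since $\JJ_XW=\Delta^XW+ncW$, the second line follows from \eqref{eq:split}. The last identity in \eqref{eq:focal-id} is \eqref{eq:trace}.
\end{proof}

\section{Analytic continuation of the two systems}\label{sec:continuation}
From now on $W$ is an independent unknown along $\gamma$, and $T$ is defined as $v'/v$. Then \eqref{eq:orbit} is an analytic ordinary differential system on the domain $\gamma\in\Omega$. Likewise \eqref{eq:focal} is one on the domain where all $j_i>0$. Their solutions are analytic. The identities \eqref{eq:orbit-id} and \eqref{eq:focal-id} are analytic in the state. If they hold on an open interval, they therefore hold on the maximal interval of existence.

\begin{definition}
A \emph{supercritical trajectory} is a solution of \eqref{eq:orbit}--\eqref{eq:orbit-id}, or of \eqref{eq:focal}--\eqref{eq:focal-id}, on its maximal forward interval $[0,b)$, such that $f(0)^2>n\Lambda_+$ and $f'(0)>0$.
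\end{definition}

Analytic continuation does not preserve inequalities, so we derive \eqref{eq:sub} again from the continued identities.

\begin{lemma}[Positive flux]\label{lem:flux}
Along a supercritical trajectory there is a constant $\delta>0$ with
\begin{equation}\label{eq:flux}
 (vf')'\ge\delta vf^3,\qquad vf'\ge v(0)f'(0)>0 .
\end{equation}
\end{lemma}
\begin{proof}
In the orbit case, fix a time and make a constant change of basis so that the $K_a$ are orthonormal there. Put $w_a=\ip{A_aW}{K_a}$. In the focal case put $w_a=-\ip{n_a}W$. In both cases the equation for $W$ gives
\[
 \ip{W''+TW'}W\ge\sum_aw_a^2-\Lambda f^2 .
\]
Since $W\perp\gamma'$, we have $|W'|^2\ge f'^2+\ip{W'}{\gamma'}^2$. The $n$ numbers $\ip{W'}{\gamma'},w_1,\ldots,w_d$ have sum $-f^2$, so their squares have sum at least $f^4/n$. Hence $(vf')'\ge v(f^3/n-\Lambda f)$ wherever $f>0$.

Take $\delta=1/n-\Lambda_+/f(0)^2$. Then \eqref{eq:flux} holds as long as $f\ge f(0)$, and it prevents $f'$ from having a first zero.
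\end{proof}

\begin{lemma}[Possible endpoints]\label{lem:ends}
If $b=\infty$, then $v\le Ce^{Ct}$. If $b<\infty$, then $\gamma$ converges to a point $p\in N$, and $v\le C(b-t)^m$ with $m\ge1$. Here $m=d-\dim\operatorname{span}\{K_a(p)\}$ in the orbit case, and $m$ is the number of $j_i$ tending to zero in the focal case.
\end{lemma}
\begin{proof}
In a parallel frame along the unit-speed curve $\gamma$, each pair $(K_a,A_a)$ or $(j_i,u_i)$ solves a linear system with bounded coefficients. This gives the exponential bound.

If $b<\infty$, these pairs are Lipschitz up to $b$, and $p$ exists by completeness of $N$. In the orbit case choose the basis so that $m$ of the fields vanish at $p$. The estimate for $v$ then follows in both cases. If $m=0$, the equation for $W$ is linear with bounded coefficients. The state then stays in a compact subset of the domain, contrary to maximality.
\end{proof}

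\section{A common endpoint theorem}\label{sec:endpoint}
\begin{theorem}\label{thm:endpoint}
Neither system has a supercritical trajectory.
\end{theorem}
Lemma~\ref{lem:ends} leaves three alternatives.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Alternative & Obstruction & Reference\\
\midrule
$b=\infty$ & $f$ blows up in finite time & Lemma~\ref{lem:scalar}(a)\\
$b<\infty$, $m\ge2$ & $f$ blows up before $b$ & Lemma~\ref{lem:scalar}(b)\\
$b<\infty$, $m=1$ & incompatible growth rates & Lemmas~\ref{lem:normal}--\ref{lem:resonance}\\
\bottomrule
\end{tabular}
\end{center}
The scalar inequality cannot exclude the third alternative, since it allows logarithmic singularities when $v=b-t$.

\subsection{Infinite length and multiple collapse}
Part (b) of the next lemma is an analogue, for an irregular weight, of the Brezis--V\'eron removability theorem for $\Delta f=f^3$ in dimension three \cite{BV}. A related use of the Cauchy--Schwarz inequality on an infinite interval occurs in \cite{FHY2}.

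\begin{lemma}\label{lem:scalar}
Positive smooth functions $v,f$ on $[0,b)$ cannot satisfy \eqref{eq:flux} if
\begin{enumerate}
\item[(a)] $b=\infty$ and $v\le Ce^{Ct}$, or
\item[(b)] $b<\infty$ and $v\le C(b-t)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat f$ solve $(v\hat f')'=\delta v\hat f^3$ with half the initial value and half the initial derivative of $f$. The inequalities $0<\hat f<f$ and $0<\hat f'<f'$ persist, so $\hat f$ exists on $[0,b)$. We may thus assume $(vf')'=\delta vf^3$.

Put $y=vf'$. Then $(\log y)'\cdot f'/f^3=\delta$. For $s_1<s_2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
 2\delta\,(s_2-s_1)^2f(s_1)^2\le\log\frac{y(s_2)}{y(s_1)} .
\end{equation}
Also $y(t)\le y(0)+\delta f(t)^3\int_0^tv$. In both cases this yields
\begin{equation}\label{eq:logy}
 \log\frac{y(t)}{y(0)}\le C\Bigl(1+t+\log\frac{f(t)}{f(0)}\Bigr).
\end{equation}
The function $f$ is unbounded. In case (a), boundedness would give $t^2\le C(1+t)$ for all $t$. In case (b) we have $f'\ge\varepsilon(b-t)^{-2}$. Define $t_k\uparrow b$ by $f(t_k)=2^kf(0)$. By \eqref{eq:CS} and \eqref{eq:logy},
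\begin{equation}\label{eq:steps}
 t_{k+1}-t_k\le C2^{-k}(1+k+t_{k+1})^{1/2}.
\end{equation}
Summation gives $t_k\le C(1+t_k)^{1/2}$, which excludes (a).

In case (b), summing the tail of \eqref{eq:steps} gives $b-t_k\le C2^{-k}(1+k)^{1/2}$. For $t\in[t_k,t_{k+1}]$ it follows that $k\le C(1+|\log(b-t)|)$, and hence
\begin{equation}\label{eq:upper}
 (b-t)f(t)\le C\bigl(1+|\log(b-t)|\bigr)^{1/2}.
\end{equation}
For large $l$ set $s_l=b-2^{-l}$. Integrating $f'=y/v$ over $[s_l,s_{l+1}]$ gives
\begin{equation}\label{eq:lower}
 2^{-l-1}f(s_{l+1})\ge\varepsilon y(s_l)\ge\varepsilon y(0).
\end{equation}
By \eqref{eq:CS}, the ratios $y(s_{l+1})/y(s_l)$ are then bounded below by a constant greater than one. So \eqref{eq:lower} makes $2^{-l}f(s_l)$ grow exponentially in $l$, contrary to \eqref{eq:upper}.
\end{proof}

\subsection{Terminal equations for a single collapse}
Assume for the rest of the section that $b<\infty$ and $m=1$. We trivialize $\gamma^*TN$ by a parallel orthonormal frame.

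\begin{lemma}[Terminal equations]\label{lem:normal}
There are a terminal parameter $x\in[0,\infty)$, real vectors $P,Y$ and a real skew matrix $A$, depending on $x$, with $|P|=|Y|=r>0$ and
\begin{equation}\label{eq:basic}
 r\to0,\qquad\int_0^\infty r\dd x<\infty,\qquad f_x\ge\varepsilon>0,\qquad W\perp P,\quad W\perp Y,
\end{equation}
such that
\begin{equation}\label{eq:normal}
 \begin{gathered}
 A_x=O(r^2),\qquad Y_x=AP+O(r^2),\qquad P_x=-AY+r^2W+O(r^2),\\
 W_{xx}+A^2W=O\bigl(r|W_x|+r|AW|+r^2f\bigr).
 \end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
\emph{Orbit case.} Arrange that $K_1(p)=0$ and that $K_2(p),\ldots,K_d(p)$ are independent. Put
\[
 Y=K_1+\sum_{a\ge2}\phi_aK_a,\qquad A=A_1+\sum_{a\ge2}\phi_aA_a,\qquad r=|Y|,
\]
where the functions $\phi_a(t)\to0$ are chosen so that $Y\perp K_2,\ldots,K_d$. Then $r\le C(b-t)$. The quotient $v/r$ is the volume spanned by $K_2,\ldots,K_d$. It is bounded above and below near $b$, and $T=r'/r+O(1)$.

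Differentiate $\ip Y{K_e}=0$ for $e\ge2$, using the symmetry in \eqref{eq:orbit-id}:
\[
 \sum_{a\ge2}\phi_a'g_{ae}=-\ip{A\gamma'}{K_e}-\ip Y{A_e\gamma'}=-2\ip Y{A_e\gamma'} .
\]
Thus $\phi_a'=O(r)$, and \eqref{eq:killing} gives
\begin{equation}\label{eq:YA}
 Y'=A\gamma'+O(r),\qquad A'=O(r).
\end{equation}
Computing traces in the basis $Y,K_2,\ldots,K_d$, we find
\[
 g^{ab}A_aA_b=r^{-2}A^2+O(1),\qquad Q=r^{-2}AY+O(1).
\]
As $A$ is skew, $\ip QY=O(r)$. The products $\ip Q{K_e}$ are constant by \eqref{eq:orbit-id}. In this basis, $\theta^aK_a$ therefore has coefficient $O(1/r)$ on $Y$ and bounded coefficients on the other vectors. Hence $Q^\perp=r^{-2}AY+O(1)$ and $\theta^aA_aW=O(|AW|/r+f)$. The system \eqref{eq:orbit} becomes
\begin{equation}\label{eq:t-form}
 \begin{aligned}
 \gamma''+\frac{r'}r\gamma'&=W-\frac{AY}{r^2}+O(1),\\
 W''+\frac{r'}rW'&=-\frac{A^2W}{r^2}+O\Bigl(|W'|+\frac{|AW|}r+f\Bigr).
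 \end{aligned}
\end{equation}

\emph{Focal case.} Let $r=j_1$ be the vanishing factor. Adjoin a constant unit vector $e$ orthogonal to $\gamma^*TN$, and define
\[
 Y=re,\qquad Ae=u_1,\qquad Aw=-\ip{u_1}we\quad(w\perp e).
\]
Then $AY=r^2n_1$ and $A^2W=-r^2\ip{n_1}Wn_1$. The other $n_i$ are bounded, and $v/r$ is bounded above and below. Thus \eqref{eq:focal} again gives \eqref{eq:YA} and \eqref{eq:t-form}.

\emph{Change of variable.} Put $dx=dt/r$ and $P=r\gamma'$. Since $r\le C(b-t)$, the variable $x$ tends to infinity. The integral $\int r\dd x=\int dt$ is finite, and $f_x=rf'\ge\varepsilon$ by \eqref{eq:flux}. Equations \eqref{eq:YA} and \eqref{eq:t-form} turn into \eqref{eq:normal}.
\end{proof}

We now complexify, and let $\ip\cdot\cdot$ be the Hermitian product. Set
\[
 L=-iA,\qquad Z=P-iY,\qquad U=W_x+LW .
\]
For a rotational surface, $Z$ and $U$ are, up to a constant, the complex derivatives of $X$ and $W$ in a cylindrical isothermal coordinate. The matrix $L$ is Hermitian and has a limit $L_\infty$. We have $|Z|^2=2r^2$ and $|U|^2=|W_x|^2+|AW|^2$. From \eqref{eq:normal},
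\begin{equation}\label{eq:ZU}
 Z_x=LZ+r^2W+O(r^2),\qquad U_x=LU+O\bigl(r|U|+r^2f\bigr).
\end{equation}
Differentiating $\ip ZW=0$ gives the key identity
\begin{equation}\label{eq:key}
 \ip ZU=-r^2f^2+O(r^2f).
\end{equation}
The error is of lower order because $f\ge\varepsilon x$. We shall compute the left side independently from \eqref{eq:ZU}.

\subsection{Growth and decay rates}
We use the following form of the Perron--Hartman--Wintner theorem \cite[Chapter~X, \S11]{Hartman}.
\begin{standard}\label{std:perron}
Let $\mathsf M$ be a constant matrix, and let $z$ be a nowhere zero $C^1$ function with $z_x=\mathsf Mz+o(|z|)$ as $x\to\infty$. Then $x^{-1}\log|z|$ converges to the real part $\mu$ of an eigenvalue of $\mathsf M$. The distance from $z$ to the sum of the generalized eigenspaces with real part $\mu$ is $o(|z|)$.
\end{standard}

\begin{lemma}[Growth of the mean curvature]\label{lem:growth}
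There is $\alpha\ge0$ such that
\begin{equation}\label{eq:alpha}
 W_x=\alpha W+o(f),\qquad L^2W=\alpha^2W+o(f).
\end{equation}
Moreover, $rf\to0$.
\end{lemma}
\begin{proof}
Let $z=(W,W_x)$. We have $W_{xx}=L_\infty^2W+o(|z|)$, so $|z|$ varies by a bounded factor on unit intervals. Since $f$ increases, Taylor's formula on $[x-h,x]$ gives
\begin{equation}\label{eq:taylor}
 h|W_x(x)|\le2f(x)+h^2\sup_{[x-h,x]}|W_{xx}| .
\end{equation}
A fixed small $h$ shows that $|z|\le Cf$.

Apply Standard theorem~\ref{std:perron} to $z$. Its exponent $\alpha$ is nonnegative because $f$ increases. If $\alpha>0$, the relevant space is $\{(w,\alpha w):L_\infty^2w=\alpha^2w\}$, which gives \eqref{eq:alpha}. If $\alpha=0$, it is $\ker L_\infty\times\ker L_\infty$. Then $LW=o(f)$ and $W_{xx}=o(f)$. Using \eqref{eq:taylor} with arbitrarily large fixed $h$ gives $W_x=o(f)$. This proves \eqref{eq:alpha} in both cases. In particular,
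\begin{equation}\label{eq:U}
 U=(\alpha+L)W+o(f),\qquad LU=\alpha U+o(f),\qquad
 \Rea\ip WU=ff_x=(\alpha+o(1))f^2 .
\end{equation}

By \eqref{eq:key}, $rf^2\le C|U|$ for large $x$, so $rf$ is bounded. If $\alpha=0$, then $U=o(f)$ and hence $rf\to0$. If $\alpha>0$, put $G=-\Rea\ip ZU=r^2f^2+o(1)$. Equations \eqref{eq:ZU} and \eqref{eq:U} give
\[
 G_x=-2\Rea\ip Z{LU}-r^2\Rea\ip WU+O(r^2f)=\alpha G+o(1).
\]
A bounded solution of this equation tends to zero. So $rf\to0$ again.
\end{proof}

\begin{lemma}[Decay of the collapsing direction]\label{lem:decay}
One has $r_x/r\to-\beta$, where $\beta>0$ and $\alpha\le\beta$. In \eqref{eq:ZU} the matrix $L$ may be replaced by $L_\infty$. If $\alpha=0$, then $e^{\beta x}r$ has a finite positive limit.
\end{lemma}
\begin{proof}
Since $rf\to0$, we have $Z_x=L_\infty Z+o(|Z|)$. By Standard theorem~\ref{std:perron}, $Z/|Z|$ approaches an eigenspace of $L_\infty$, with eigenvalue $-\beta$, say. Therefore
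\[
 r_x/r=\Rea\ip{Z_x}Z/|Z|^2\longrightarrow-\beta .
\]
As $f_x/f\to\alpha$ and $rf$ is bounded, $\beta\ge\alpha\ge0$.

Suppose $\beta=0$, and let $\Pi$ be the orthogonal projection onto $\ker L_\infty$. It is a real matrix, so $|\Pi Y|\ge r/2$ for large $x$. By \eqref{eq:normal},
\[
 |(\Pi Y)_x|\le Cr\int_x^\infty r^2+Cr^2 .
\]
Since $Y\to0$ and $r$ is integrable, we get $r(x)\le C\int_x^\infty r^2$. Thus $\sup_{[x,\infty)}r\le C\bigl(\sup_{[x,\infty)}r\bigr)\int_x^\infty r$, which is impossible for large $x$.

Hence $\beta>0$. It follows that $|L-L_\infty|\le C\int_x^\infty r^2\le Cr^2$, which justifies the replacement.

Finally let $\alpha=0$, and let $Z_{-\beta}$ be the component of $Z$ in the eigenspace above. Then $|Z_{-\beta}|/|Z|\to1$ and
\[
 (e^{\beta x}Z_{-\beta})_x=O(e^{\beta x}r^2f)=O(e^{-\beta x/2}).
\]
So $e^{\beta x}Z_{-\beta}$ converges. A zero limit would give $r=O(e^{-3\beta x/2})$, contrary to $r_x/r\to-\beta$.
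\end{proof}

\subsection{The rate obstruction}
\begin{lemma}\label{lem:resonance}
The two rates satisfy $\alpha=2\beta$.
\end{lemma}
\begin{proof}
A subscript $\mu$ denotes orthogonal projection onto the $\mu$-eigenspace of $L_\infty$. We split $\ip ZU=\sum_\mu\ip{Z_\mu}{U_\mu}$ at $\mu=-\beta$.

\emph{Eigenvalues $\mu>-\beta$.} Here $e^{-\mu x}Z_\mu\to0$, so \eqref{eq:ZU} gives
\[
 Z_\mu(x)=-\int_0^\infty e^{-\mu s}\bigl(r^2W_\mu+O(r^2)\bigr)(x+s)\dd s .
\]
For fixed $s$, we have $r(x+s)/r(x)\to e^{-\beta s}$ and $W(x+s)=e^{\alpha s}W(x)+o(f(x))$. The logarithmic derivative of $r^2f$ tends to $\alpha-2\beta$, and $\mu+2\beta-\alpha>0$. Dominated convergence therefore yields
\[
 Z_\mu=-\frac{r^2W_\mu}{\mu+2\beta-\alpha}+o(r^2f).
\]
By \eqref{eq:alpha}, $W_\mu=o(f)$ unless $\mu=\pm\alpha$. By \eqref{eq:U}, $U_\mu=(\alpha+\mu)W_\mu+o(f)$, which is $o(f)$ unless $\mu=\alpha>0$. Complex conjugation exchanges the eigenspaces of $\alpha$ and $-\alpha$, and $W$ is real. So $|W_\alpha|^2=\frac12f^2+o(f^2)$ when $\alpha>0$. For every $\alpha\ge0$ we conclude that
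\begin{equation}\label{eq:high}
 \sum_{\mu>-\beta}\ip{Z_\mu}{U_\mu}=-\frac{\alpha}{2\beta}r^2f^2+o(r^2f^2).
\end{equation}

\emph{Eigenvalues $\mu\le-\beta$.} Integrating the second equation of \eqref{eq:ZU} forward gives
\[
 |U_\mu(x)|\le Ce^{-\beta x}\Bigl(1+\int_0^xe^{\beta s}r\bigl(|U|+rf\bigr)\dd s\Bigr).
\]
If $\alpha>0$, the logarithmic derivative of $e^{\beta s}rf$ tends to $\alpha$. The right side is then $O(rf)=o(rf^2)$.

If $\alpha=0$, then $r$ is comparable to $e^{-\beta x}$ by Lemma~\ref{lem:decay}, and $|U|+rf=o(f)$. Since $f$ increases and $f\ge\varepsilon x$, the right side is $o(rxf)=o(rf^2)$.

As $|Z_\mu|\le\sqrt2\,r$, these eigenvalues contribute $o(r^2f^2)$ in both cases. Comparing \eqref{eq:high} with \eqref{eq:key} gives $\alpha/(2\beta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
By Lemmas~\ref{lem:flux}, \ref{lem:ends} and \ref{lem:scalar}, a supercritical trajectory would have $b<\infty$ and $m=1$. Lemma~\ref{lem:decay} then gives $\beta>0$ and $\alpha\le\beta$. This contradicts Lemma~\ref{lem:resonance}.
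\end{proof}

\section{Consequences for submanifolds}\label{sec:consequences}
\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
Suppose \eqref{eq:bound} fails. Then the open set $\{f^2>n\Lambda_+\}$ is nonempty. By \eqref{eq:sub}, $\Delta f>0$ there, so it contains a nonempty open set on which $df\ne0$. Inside that set, Lemma~\ref{lem:orbit} or Lemma~\ref{lem:focal} gives a solution of the corresponding system on an open interval. This solution satisfies the accompanying identities, and $f'=|\nabla f|>0$. Its maximal forward continuation is a supercritical trajectory, contrary to Theorem~\ref{thm:endpoint}.
\end{proof}

\subsection{Hypersurfaces and parallel normalized mean curvature}
The following reduction is known \cite{Wang,FHY2}. We include it to show that Theorem~\ref{thm:B} covers these two classes.

\begin{proposition}\label{prop:pnmc}
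Let $X$ solve \eqref{eq:main} in a space form, and suppose that $\nu=W/f$ is parallel in the normal bundle of $M$ wherever $f>0$. Then $X$ has parallel level sets. In particular, this holds for every hypersurface solution.
\end{proposition}
\begin{proof}
The shape operator $S$ of $M$ in the direction $\nu$ is a Codazzi tensor with trace $f$. The tangential part of \eqref{eq:main} is $2S\nabla f+f\nabla f=0$. Thus $SE=\kappa E$ with $\kappa=-f/2$. By continuity it suffices to work where the eigenvalue multiplicities of $S$ are locally constant.

A unit eigenfield $\xi\perp E$ with eigenvalue $\kappa$ would give
\[
 E\kappa=\ip{(\nabla_ES)\xi}\xi=\ip{(\nabla_\xi S)E}\xi=0,
\]
which is false. So $\kappa$ is simple. For any $\xi\perp E$, the Codazzi equation gives $\ip{(\kappa-S)\nabla_EE}\xi=\xi\kappa=0$. Hence $\nabla_EE=0$, and symmetry of $\operatorname{Hess}f$ gives $\xi|\nabla f|=0$.

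By the Ricci equation, every shape operator of $M$ commutes with $S$, and so has $E$ as an eigenvector. Consequently $\bar\nabla_\xi\nabla f$ is tangent to the level set. So is $\bar\nabla_\xi W=-fS\xi$.
\end{proof}

\section{Scope and limitations}\label{sec:scope}
\subsection{The ambient hypotheses}
Theorem~\ref{thm:A} is local on $M$ but global on $N$. Analyticity extends the Killing fields and the identities. Completeness supplies the point $p$, and bounded curvature controls $v$ on an infinite interval. Some global hypothesis is necessary. The nonminimal biharmonic hyperplanes of Ou--Tang \cite{OT} have cohomogeneity one, and they lie in an incomplete analytic manifold of negative curvature.

\subsection{What is not proved}
These results fall short of Chen's conjecture in full. Each of our two hypotheses closes the equations along a single curve, and we have no replacement for this step on a general submanifold. Theorems~\ref{thm:A} and \ref{thm:B} show that, where $H\ne0$, no open part of a counterexample can have cohomogeneity at most one or parallel level sets.

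For $\sigma<nc$ we bound $|H|$ but do not claim that it is constant. The nonlinear response laws of \cite{Wang} are not treated. In particular, Lemma~\ref{lem:scalar}(b) uses the cubic term in \eqref{eq:sub}.

\end{document}
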